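\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title{Knots with only finitely many destabilized bridge spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{knots, bridge spheres, stabilizations, measured laminations}

\begin{abstract}
We prove that a knot with infinitely many destabilized bridge spheres has an essential meridional torus.
We deduce that a small knot has only finitely many destabilized bridge spheres, and only one $n$-bridge sphere for each sufficiently large $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

We ask which knots in $S^3$ have only finitely many destabilized bridge spheres up to isotopy.
Repeated stabilization produces every bridge sphere from a destabilized one, so these are the knots whose bridge spheres can be described by a finite list.
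(The terminology is fixed in Section~\ref{preliminaries}.)

For a few classes of knots, finiteness follows from a complete classification.
The destabilized bridge sphere is unique for the trivial knot by Otal \cite{Otal1}, for rational knots by Schubert \cite{Schubert} and Otal \cite{Otal2}, and for torus knots by Ozawa \cite{Ozawa}.
Zupan \cite{Zupan1} proved that uniqueness passes from a meridionally small knot to its cables.
Coward \cite{Coward} proved that a hyperbolic knot has finitely many $n$-bridge spheres for each fixed $n$, but his theorem gives no bound on $n$ for the destabilized ones.

In general, neither uniqueness nor finiteness holds.
Birman \cite{Birman} and Montesinos \cite{Montesinos} found knots with more than one minimal bridge sphere.
Ozawa--Takao \cite{Ozawa-Takao} found a destabilized bridge sphere which is not minimal.
Jang--Kobayashi--Ozawa--Takao \cite{JKOT} then constructed knots whose destabilized bridge spheres have unbounded bridge number.

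Our main result says that one kind of surface is present in every example of this last phenomenon.
By an essential meridional torus of a knot, we mean a torus transverse to the knot, possibly disjoint from it, whose intersection with the knot exterior is essential.
\begin{Thm}\label{main}
If a knot has infinitely many pairwise non-isotopic destabilized bridge spheres, then it has an essential meridional torus.
\end{Thm}
\noindent
Thus essential surfaces of higher genus, or with other boundary slopes, are never enough to produce such a family.
For the proof, we find an essential surface close to a measured lamination which is a limit of the bridge spheres.

A knot is {\it small} if its exterior contains no closed essential surface.
For these knots, Theorem~\ref{main} leads to a complete description of the bridge spheres of large bridge number.
\begin{Thm}\label{small}
Let $K$ be a small knot or, more generally, a knot with no essential meridional torus.
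Then $K$ has only finitely many destabilized bridge spheres up to isotopy.
Moreover, there is an integer $n_0$ such that, for each $n\geq n_0$, all $n$-bridge spheres of $K$ are isotopic.
\end{Thm}
\noindent
This applies, for instance, to every Montesinos knot made of three rational tangles, since these are small \cite{Oertel1}.
The knots of \cite{JKOT} show that the hypothesis cannot be dropped.

Our model is the corresponding story for Heegaard surfaces.
The construction in \cite{JKOT} comes from Casson--Gordon's manifolds with irreducible Heegaard surfaces of unbounded genus.
Sedgwick conjectured that such manifolds must be Haken.
Moriah--Schleimer--Sedgwick \cite{MSS} proved this for families formed by Haken sum with a fixed surface, and Li \cite{Li} proved it in general.
Theorem~\ref{main} is the counterpart of Li's theorem for knots, with a sharper conclusion: as in Oertel's finiteness theorem for essential surfaces \cite{Oertel2}, only surfaces of genus one matter.
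We see no way to deduce it from Li's theorem through double branched covers.
Our hypothesis allows essential surfaces of higher genus, and one would also need destabilized bridge spheres to lift to irreducible Heegaard surfaces.

The idea of passing to a limit lamination is Li's, although we use none of his results.
The two cases in the proof of Lemma~\ref{key} are variations on the nested curves of \cite{MSS} and the helix-turn-helix bands of \cite{Li}.
Angles of ideal polyhedra were used to control normal tori by Lackenby \cite{Lackenby} and Coward \cite{Coward}.
What is new is a normal form in which the limit lamination is forced to meet the knot (Section~\ref{normal}), and the use of the resulting punctures to prove incompressibility and to control the genus (Section~\ref{limit}).

\section{Bridge spheres and meridional surfaces}\label{preliminaries}

This section fixes our terminology and records the results about bridge spheres that we quote.
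Throughout, $K$ is a knot in $S^3$ and $E(K)$ is its exterior.

\subsection{Bridge spheres}

An {\it $n$-bridge sphere} of $K$ is a sphere $S$ transverse to $K$ such that each of the two balls bounded by $S$ meets $K$ in $n$ arcs which are simultaneously parallel into $S$.
We call the balls {\it upper} and {\it lower}.
A disk which realizes the parallelism of one arc, and is otherwise disjoint from $K$, is a {\it bridge disk}.
Two bridge spheres are {\it isotopic} if they are joined by an isotopy through spheres transverse to $K$.

A {\it stabilization} pushes a small disk of $S$ across $K$, close to a point of $S\cap K$, so as to create two new intersection points.
The result is an $(n+1)$-bridge sphere whose isotopy class is determined by that of $S$; see \cite{JKOT,JKOT2}.
A bridge sphere is {\it stabilized} if it arises in this way, and {\it destabilized} otherwise.
It is stabilized if it has an upper and a lower bridge disk whose intersection is a single point of $K$.

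Any two bridge spheres of $K$ have isotopic iterated stabilizations.
See Birman \cite{Birman}, and \cite[Theorem~2.2]{Zupan2} for the formulation by isotopy.
(No handles need to be added here, since any two spheres in $S^3$ are isotopic.)

A bridge sphere $S$ is {\it strongly irreducible} if $S\setminus K$ has no pair of disjoint compressing disks in $S^3\setminus K$ on opposite sides.

\subsection{Meridional surfaces}

A {\it meridional surface} of $K$ is a closed connected surface $F\subset S^3$ transverse to $K$, possibly disjoint from $K$.
It is {\it essential} if $F\cap E(K)$ is incompressible in $E(K)$ and is neither a sphere nor parallel into $\partial E(K)$.
The genus and Euler characteristic of $F$ always refer to the closed surface, without punctures.

By Culler--Gordon--Luecke--Shalen \cite[Theorem~2.0.3]{CGLS}, a small knot has no essential meridional surface.

We also use the following case of a theorem of Hayashi--Shimokawa \cite{Hayashi-Shimokawa}; see also \cite{Tomova}.
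If a destabilized bridge sphere of a non-trivial knot is not strongly irreducible, then the knot has an essential meridional sphere.
(The essential surface in their theorem is obtained by compressing the bridge sphere, which is why it is a sphere.)

\section{Disks and strongly irreducible spheres}\label{disks}

Here we prove two lemmas which recognize compressing curves.
The first is a version of Scharlemann's no nesting lemma \cite{Scharlemann}.

Let $\Gamma\subset S^3$ be either a knot or a graph with exactly one vertex.
Let $S$ be a sphere transverse to $\Gamma$ and missing the vertex, whose two sides are called upper and lower.
A simple closed curve in $S\setminus\Gamma$ is {\it essential} if it bounds no disk in $S\setminus\Gamma$.
An essential curve is {\it upper} if it bounds a disk in the upper ball disjoint from $\Gamma$, and such a disk is an {\it upper disk}.
By Dehn's lemma, it is enough that the curve be null-homotopic in the complement of $\Gamma$ in the upper ball.
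{\it Lower} curves and disks are defined in the same way.

We say that $S$ is {\it $\Gamma$-strongly irreducible} if it has both upper and lower curves, and every upper curve meets every lower curve.
For a bridge sphere of a non-trivial knot $K=\Gamma$, this is strong irreducibility.

\begin{Lem}\label{nesting}
Let $S$ be $\Gamma$-strongly irreducible.
If an essential curve $c$ bounds a disk $D\subset S^3\setminus\Gamma$ transverse to $S$, then $c$ is upper or lower.
\end{Lem}

\begin{proof}
Suppose that $c$ is neither.
Take a collar $S\times[-1,1]$ of $S=S\times\{0\}$ in which $\Gamma$ is vertical, and write $S_t=S\times\{t\}$.
We compare curves on different levels by projection.
Choose an upper disk $D^+$ of $S_1$ and a lower disk $D^-$ of $S_{-1}$.
An isotopy supported near $D^+\cup D^-$ shrinks these disks until they miss $D$.
Applying its inverse to $D$ instead, we may assume that $D$ misses $D^+\cup D^-$.
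Put $D$ in general position with respect to the levels.

Let $t\neq0$ be a regular level.
If all circles of $D\cap S_t$ were inessential, we could cap off the component of $D\setminus S_t$ containing $c$ with disks in $S_t\setminus\Gamma$.
Then $c$ would be null-homotopic on one side of $S_t$, and hence upper or lower.
So $D\cap S_t$ contains an essential circle.
By the same capping argument, one which is innermost in $D$ among the essential circles is upper or lower.

On $S_1$ this circle is upper, because it misses $\partial D^+$.
Likewise, on $S_{-1}$ it is lower.
The circles just above and just below a critical level, or the level $0$, can be isotoped to be mutually disjoint.
Hence some upper curve is disjoint from some lower curve, a contradiction.
\end{proof}

If $\beta'\subset S$ is an arc which meets $\Gamma$ exactly in its endpoints, we say that the boundary of a regular neighborhood of $\beta'$ in $S$ {\it encircles} $\beta'$.

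\begin{Lem}\label{arc}
Let $S$ be $\Gamma$-strongly irreducible.
Let $\Delta$ be a disk transverse to $S$ with $\partial\Delta=\beta\cup\beta'$, where $\beta=\Delta\cap\Gamma$ is an arc missing the vertex and $\beta'$ is an arc in $S$.
Suppose that a collar of $\beta'$ in $\Delta$ lies on the upper side of $S$, and that $S\cap\Gamma\not\subset\beta$.
Then the curve $c$ encircling $\beta'$ is upper.
The same holds with lower in place of upper.
\end{Lem}

\begin{proof}
The curve $c$ is essential, since there are points of $\Gamma$ on both sides of it.
It lies on the boundary of a regular neighborhood of $\Delta$.
This sphere meets $\Gamma$ in two points, both on the same side of $c$.
So $c$ bounds a disk in $S^3\setminus\Gamma$ transverse to $S$, and is upper or lower by Lemma~\ref{nesting}.

If $c$ bounded a lower disk, that disk would cut off from the lower ball a ball whose boundary meets $\Gamma$ only in $\partial\beta$.
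The connected set $\Gamma\setminus\beta$ enters this ball and cannot leave it.
This contradicts $S\cap\Gamma\not\subset\beta$.
\end{proof}

\section{Almost normal bridge spheres}\label{normal}

The aim of this section is to construct a cell decomposition of $S^3$ adapted to a hyperbolic knot $K$, and to prove the following theorem for it.

\begin{Thm}\label{position}
Every destabilized, strongly irreducible bridge sphere of a hyperbolic knot is isotopic to an almost normal sphere.
\end{Thm}

\noindent
The notion and the method go back to Rubinstein \cite{Rubinstein} and Stocking \cite{Stocking}, and our first step follows Bachman's use of disk complexes \cite{Bachman}.
We give a full proof, since our cells are not tetrahedra and the decomposition must not depend on the bridge number.

\subsection{The decomposition}

By Epstein--Penner \cite{Epstein-Penner}, $S^3\setminus K$ is obtained by gluing finitely many convex ideal polyhedra along their faces.
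Truncating them along a horotorus decomposes $E(K)$, and tiles $\partial E(K)$ by convex Euclidean polygons.
Take a thin annulus in $\partial E(K)$ which is a union of geodesic meridians and contains no vertex of the tiling.
Collapse each meridian in this annulus to a point, and collapse the complementary closed annulus to a single point $v$.
The quotient of $(E(K),\partial E(K))$ is $(S^3,K)$.

Each tile collapses to a path or a point, so the truncated polyhedra remain balls and their faces remain polygons.
We obtain a cell decomposition of $S^3$ with one vertex $v$, whose $1$-skeleton $\Gamma$ consists of $K$ and the ideal edges.
Since $\Gamma$ is connected, $S^3\setminus\Gamma$ is irreducible.
We regard the $3$-cells, which we simply call {\it cells}, and the faces as abstract polyhedra and polygons, before any identifications.

A closed surface $S$ transverse to the decomposition is {\it normal} if the following conditions hold.
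\begin{enumerate}
\item It meets each face in arcs, each of which joins two different sides.
\item For each cell $C$, each circle of $S\cap\partial C$ meets each edge of $C$ at most $11$ times.
\item It meets each cell in disks.
\end{enumerate}
There are finitely many types of such disks.
We call $S$ {\it almost normal} if it is normal, or is obtained from a normal surface by joining two disks in one cell by a tube parallel to an arc in a face.

The {\it weight} of $S$ is $|S\cap\Gamma|$.
Up to isotopy through surfaces transverse to $\Gamma$, there are only finitely many almost normal spheres of a given weight.

\subsection{Position with respect to the edges}

We begin the proof of Theorem~\ref{position} with a bridge sphere as in its statement.
For the rest of this section, the words essential, upper and lower refer to $\Gamma$.

An {\it edge disk} of a sphere $S$ is a disk cobounded by a subarc of $\Gamma\setminus\{v\}$ and an arc in $S$, and otherwise disjoint from $S\cup\Gamma$.
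The arc in $S$ is its {\it shadow}.
A {\it cancelling pair} consists of two edge disks on opposite sides whose intersection is a single point of $\Gamma$.

We first show that the bridge sphere is isotopic to one which is $\Gamma$-strongly irreducible and has no cancelling pair.

Define a graph as follows.
Its vertices are the spheres isotopic to the given bridge sphere, with their sides labelled, considered up to isotopy through spheres transverse to $\Gamma$.
There are also two extra vertices $\top$ and $\bot$, of weight $0$.
Let $D$ be an upper or lower disk of a sphere $S$.
Call $D$ {\it fake} if $\partial D$ bounds a disk $\Delta$ in $S\setminus K$, and {\it real} otherwise.
If $D$ is fake, put $S/D=(S\setminus\Delta)\cup D$.
This sphere has smaller weight than $S$, and it is isotopic to $S$ as a bridge sphere because $D\cup\Delta$ bounds a ball missing $K$.
If $D$ is real, put $S/D=\top$ or $S/D=\bot$ according as $D$ is upper or lower.
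The edges of the graph join $S$ to $S/D$, for all $S$ and $D$.

There is a path from $\bot$ to $\top$.
Indeed, take a compressing disk for $S\setminus K$ on each side, and push each point of $\Gamma$ on them across their boundaries by a finger move.
Afterwards $S$ is adjacent to both $\bot$ and $\top$.

If $D$ and $D'$ are disjoint, then $S/D$ and $S/D'$ are joined by a path whose vertices all have smaller weight than $S$.
To see this, suppose first that both are real.
They lie on the same side by strong irreducibility, so $S/D=S/D'$.
If $D$ is real and $D'$ is fake, then $D$ is a real disk of $S/D'$, so $S/D'$ is adjacent to $S/D$.
If both are fake, the corresponding disks $\Delta,\Delta'\subset S$ are disjoint or nested.
In the disjoint case, $(S/D)/D'=(S/D')/D$.
If $\Delta'\subset\Delta$, then $S/D$ is obtained from $S/D'$ by replacing a subdisk with $D$, so the two vertices are adjacent or equal.

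Choose a path from $\bot$ to $\top$ whose maximal weight is least, and which attains that weight as few times as possible.
Let $S$ be a vertex of maximal weight on it.
Its neighbors on the path have the form $S/D_1$ and $S/D_2$, and they cannot be joined through vertices of smaller weight than $S$.
By the usual surgery along outermost arcs, any two disks on the same side of $S$ are connected by a sequence of disks on that side in which consecutive terms are disjoint.
Hence $D_1$ and $D_2$ lie on opposite sides, and no upper disk is disjoint from a lower disk.
That is, $S$ is $\Gamma$-strongly irreducible.

There is no cancelling pair along $K$, because $S$ is destabilized.
For a cancelling pair along another edge, the frontiers of neighborhoods of the two edge disks are fake disks $D^+$ and $D^-$ on opposite sides, and $S/D^+=S/D^-$.
This would again join $S/D_1$ to $S/D_2$ through smaller weights.
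So $S$ has no cancelling pair.

\subsection{Position with respect to the faces}

From now on, all isotopies of $S$ are supported away from $\Gamma$.
To a position of $S$ transverse to the faces, we attach two kinds of {\it marks}.

For a cell $C$ and a circle $\gamma$ of $S\cap\partial C$, push $\gamma$ slightly into $S\cap C$.
If the resulting curve is essential, we call it a {\it curve mark}.
It bounds a disk in the interior of $C$, so it is upper or lower by Lemma~\ref{nesting}.
An {\it arc mark} is an arc of intersection of $S$ with a face which is the shadow of an edge disk.
It is upper or lower according to the side of that disk.

An upper mark and a lower mark cannot have disjoint interiors.
For if they were disjoint, we would obtain disjoint upper and lower curves, by encircling arcs where necessary.
Two arcs with one common endpoint would give a cancelling pair, and two common endpoints would give a circle in $\Gamma$ missing $v$.
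In particular, all marks of one position are on the same side.

Shrinking an upper disk and placing it in a face gives a position with an upper mark.
There is likewise a position with a lower mark.
Join them by a generic isotopy, which has finitely many tangencies with the faces, each a center or a saddle.
Centers do not affect the marks.
So either some position has no marks, or the marks change sides at a saddle.

Consider the second case.
Let $\Lambda$ and $\Lambda'$ be the intersections of $S$ with the $2$-skeleton just before and just after the saddle, regarded as graphs in $S$.
Then $\Lambda'$ is obtained from $\Lambda$ by surgery along an arc $\kappa$.
In the earlier position, $\kappa$ lies in a cell, is parallel to a short arc in a face, and meets that face from the same side at both ends.
Each arc of $\Lambda$ can therefore be pushed off $\Lambda'$, keeping its endpoints fixed, so the two positions do not both have arc marks.
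Reversing time if necessary, assume that the earlier position has none.

The marks of the later position can be taken arbitrarily close to $\Lambda\cup\kappa$.
Hence every curve mark of the earlier position meets $\kappa$, and there are at most two of them.
A circle of $\Lambda$ inside a face can be pushed off to the side away from $\kappa$, so it is inessential.

In either case, we have found a position with no arc marks, no essential circles in faces, and at most two curve marks.
Remove the circles in faces by isotopies across balls in $S^3\setminus\Gamma$, starting with innermost ones in the faces.
This does not change the arcs in the faces.
Now condition (1) holds, since an outermost arc with both ends on the same side of a face would be an arc mark.

Suppose that a component of $S\cap C$ is not a disk.
It is planar, so it has at least two boundary circles.
Each of them gives a curve mark, because the pushed-in curve has points of $\Gamma$ on both sides.
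So there is at most one such component in all, it is an annulus, and $\kappa$ joins its two boundary circles.
As $\kappa$ is parallel into a face, this annulus consists of two disks joined by a tube parallel to an arc in a face.

\subsection{Lengths of the curves}

It remains to verify condition (2).
Suppose that a circle $\gamma$ of $S\cap\partial C$ meets an edge $e$ of $C$ at least $12$ times.
Call the subarcs of $e$ between consecutive points of $\gamma\cap e$ {\it chords}.
They lie alternately in the two disks of $\partial C$ bounded by $\gamma$.
Call a chord upper or lower according to the side of $S$ on which it leaves $\gamma$.
There are at least five chords of each kind.

An outermost upper chord cuts off a subarc $\sigma$ of $\gamma$ which contains no endpoint of another upper chord.
Every point of $\gamma\cap e$, except possibly the first and the last along $e$, is an endpoint of an upper chord.
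So $\sigma$ contains at most four points of $e$.
Hence some lower chord has both endpoints outside $\sigma$, and it cuts off a subarc $\sigma'$ of $\gamma$ disjoint from $\sigma$.

Push the two disks of $\partial C$ cut off by these chords slightly into $C$, keeping the chords fixed.
Lemma~\ref{arc} applies to both of them and yields disjoint upper and lower curves.
This contradiction proves (2), and with it Theorem~\ref{position}.

\section{Limit laminations and essential surfaces}\label{limit}

We now pass to a limit of almost normal spheres, in order to prove the following theorem.

\begin{Thm}\label{hyperbolic}
If a hyperbolic knot $K$ has infinitely many pairwise non-isotopic bridge spheres which are destabilized and strongly irreducible, then it has an essential meridional sphere or torus which meets $K$.
\end{Thm}

\noindent
We use the standard correspondence between branched surfaces, their weights and measured laminations, for which see \cite{Floyd-Oertel,Morgan-Shalen}.
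In this section, the words essential, upper and lower, applied to curves on a bridge sphere, refer to $K$ rather than $\Gamma$.

\subsection{The limit}

Let $S_1,S_2,\ldots$ be such bridge spheres.
By Theorem~\ref{position}, we may take each $S_k$ to be almost normal.
Choose it to have the least weight $w_k$ among the almost normal spheres isotopic to it.
Then $w_k\to\infty$.
Let $\bar S_k$ be the normal surface obtained by removing the tube, if there is one.
It consists of one or two spheres.

After passing to a subsequence, all the $\bar S_k$ use the same disk types, and their coordinate vectors divided by $w_k$ converge to a non-zero solution $x$ of the matching equations.
The Euler characteristic is a rational linear function of the coordinates, so $\chi(x)=0$.

Identifying parallel disks gives a branched surface $B$ which carries every $\bar S_k$.
Let $N$ be its fibered neighborhood, chosen so that $\Gamma\cap N$ is a union of fibers.
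The vector $x$ is realized by a measured lamination $\mu\subset N$, transverse to the fibers and without isolated leaves.

By Morgan--Shalen \cite[Chapter~I, Theorem~3.2]{Morgan-Shalen}, $\mu$ is a finite disjoint union of families of parallel compact leaves and of minimal laminations with non-compact leaves.
Hence the union $\mu'$ of the leaves which meet $K$ is open and closed in $\mu$.
It has the following property.
\begin{itemize}
\item[$(*)$] If a compact subsurface is removed from a leaf of $\mu'$, then every remaining component with non-compact closure meets $K$ infinitely often.
\end{itemize}
Indeed, such a component accumulates on a sublamination, which by minimality is the closure of the whole leaf.

Let $Z$ be a compact connected subsurface of a leaf.
A {\it box} on $Z$ is an embedded product $Z\times[0,1]\subset N$ with $Z\times\{0\}=Z$, such that $\mu$ meets it in a union of levels $Z\times\{t\}$, and each $\{z\}\times[0,1]$ is a subinterval of a fiber and has positive measure.
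A measured lamination has no holonomy, so there are arbitrarily thin boxes on any side from which other leaves approach $Z$.

The next lemma says that $S_k$ passes through a box in many sheets, which spiral slowly if at all.

\begin{Lem}\label{box}
Fix a box on $Z$, a point $z_0\in Z$, and a bound on the length of the paths in $Z$ to be considered.
There is $\varepsilon>0$ such that, for large $k$, we can isotope $S_k$ along the fibers so that the following holds.

Number the points $s_i$ of $S_k$ on $\ell=\{z_0\}\times[0,1]$ in increasing order.
There is an interval $I$ of at least $\varepsilon w_k$ indices such that every path $b$ from $z_0$ lifts to a path in $S_k\cap(Z\times[0,1])$ starting at $s_i$, for each $i\in I$.
Along and between these lifts, $S_k$ is transverse to the fibers.
If $b$ is a loop, then its lift ends at $s_{i+h(b)}$, where $h(b)$ is independent of $i$ and $h(b)=o(w_k)$.
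\end{Lem}

\begin{proof}
Consider a sector of $B$ on which $\bar S_k$ has weight $p$ and $\mu$ has weight $q$.
Place the $j$-th sheet of $\bar S_k$ so that the part of the fiber below it has measure $jq/(p+1)$, and interpolate near the branch locus.
Since $p/w_k\to q$ on every sector, the positions assigned to a sheet on the two sides of a branch curve differ by measure $o(1)$.

Define the height of a point $(z,t)$ of the box to be the measure of $\{z\}\times[0,t]$.
It follows that the height changes by $o(1)$ along a lift of a path of bounded length.
It also follows that a subinterval of $\ell$ of measure $m$ contains $(m+o(1))w_k$ points of $\bar S_k$.

The tube can be placed so that it meets $N$ only along at most two subintervals of fibers whose interiors miss $\bar S_k$.
These have measure $o(1)$.
So there is an interval of heights, of definite length, which stays a definite distance from the tube and from the top and bottom of the box.
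Let $I$ consist of the indices of the points at these heights.
Lifts which start at consecutive points remain consecutive, because $S_k$ is transverse to the fibers between them.
Hence the shift $h(b)$ is independent of $i$.
\end{proof}

We always take the bound on lengths large enough that $h$ is the restriction of a homomorphism $\pi_1(Z,z_0)\to\mathbb Z$, and that a given subsurface containing $z_0$ lifts to $S_k$ whenever $h$ vanishes on its fundamental group.
The homomorphism depends on $k$.
Since $S_k$ is connected, one consequence is that no leaf of $\mu$ is a sphere.

\subsection{The limit meets the knot}

\begin{Lem}\label{meets}
The lamination $\mu'$ is non-empty, and $\chi(\mu')\geq0$.
\end{Lem}

\begin{proof}
Let $y$ be the coordinate vector of $\mu\setminus\mu'$.
A disk type $\delta$ occurring in $y$ misses $K$, so it is a disk in one of the original ideal polyhedra.
Let $\theta(\delta)$ be the sum of the exterior dihedral angles at the edges crossed by $\partial\delta$, counted with multiplicity.
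The interior angles around an edge sum to $2\pi$, so counting vertices, edges and faces gives
\[
\chi(y)=\sum_\delta y_\delta\left(1-\frac{\theta(\delta)}{2\pi}\right).
\]
By condition (1), $\partial\delta$ is a closed path without backtracking in the dual graph of the polyhedron, so it contains a simple cycle.
For a convex ideal polyhedron, the exterior angles are positive, and their sum along a simple cycle is at least $2\pi$, with equality only if the cycle surrounds one vertex \cite{Rivin}.
Thus $\chi(y)\leq0$, with equality only if every $\delta$ occurring in $y$ links an ideal vertex.
In particular, $\chi(\mu')=-\chi(y)\geq0$.

Suppose that $\mu'$ is empty.
Then $\chi(y)=0$, so $\mu$ consists of parallel copies of the torus $T$ formed by the linking disks.
This torus bounds a regular neighborhood of $K$.
Apply Lemma~\ref{box} with $Z=T=\mathbb R^2/\mathbb Z^2$.
Since $S_k$ is a sphere, $h$ is non-zero.
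Hence $d=h(b)>0$ for some $b$ among the two standard generators of $\mathbb Z^2$ and their inverses.
Extend $h$ linearly to $\mathbb R^2$.

Over a fundamental domain for $T$, let $\tau$ be a function which equals $i$ on the sheet through $s_i$ and interpolates linearly along the fibers between consecutive sheets.
Then $t=\tau+h(u)$, where $u$ is the coordinate in $\mathbb R^2$, is a well-defined fiber coordinate over $T$.
Since $h=o(w_k)$, after shifting the indices the box contains a product $T\times[0,2d]$ in which
\[
S_k=\{(u,t)\mid t-h(u)\in\mathbb Z\}.
\]
The Dehn twist $(u,t)\mapsto(u-tb/(2d),\,t)$ carries this to $\{(u,t)\mid t/2-h(u)\in\mathbb Z\}$.
The new surface is still transverse to the fibers, and has $d$ fewer points on each fiber of the product.
So the image of $S_k$ is almost normal and has smaller weight.

The twist is isotopic to the identity through homeomorphisms preserving $K$, by rotating the solid torus bounded by $T$.
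This contradicts the choice of $S_k$.
\end{proof}

\subsection{The boundary leaves are incompressible}

Let $X$ be the completion of $S^3\setminus\mu'$ in the path metric.
Its boundary consists of leaves of $\mu'$.
No leaf is isolated, so $X$ maps injectively into $S^3$, and each of its boundary leaves is approached by other leaves from the opposite side.

\begin{Lem}\label{key}
Let $\lambda$ be a component of $\partial X$.
If a simple closed curve $c\subset\lambda$ bounds a properly embedded disk $D$ in $X\setminus K$, then it bounds a disk in $\lambda\setminus K$.
\end{Lem}

\begin{proof}
Suppose not, and fix $z_0\in c$.
Since $\lambda$ meets $K$, there is an arc $a\subset\lambda$ from $z_0$ to a point of $K$ whose interior misses $c\cup K$.
Consider the other side of $c$.
By $(*)$, one of the following holds.
\begin{enumerate}
\item[(i)] There is a second such arc $a'$, which leaves $z_0$ on that side.
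\item[(ii)] On that side, $c$ bounds a compact subsurface $R\subset\lambda\setminus K$ of positive genus.
\end{enumerate}
Take a compact connected subsurface $Z\subset\lambda$ containing $c$, $a$, and $a'$ or $R$.
Take a box on $Z$, on the side away from $D$, so thin that it meets $D$ only in $c$.
Then
\[
\widehat D=D\cup(c\times[0,1])
\]
is an embedded disk missing $K$.
Apply Lemma~\ref{box} for a large $k$, and make $\widehat D$ transverse to $S_k$.
All the indices below are chosen near the middle of $I$.

\smallskip
\noindent
{\it Case 1: $h(c)=0$.}
The lift of $c$ through $s_i$ is a circle $c_i$, which bounds a subdisk of $\widehat D$.
By Lemma~\ref{nesting}, it is inessential, upper or lower.
These circles are disjoint, so without loss of generality none of them is lower.
The annuli of $\widehat D$ between consecutive circles lie alternately on the two sides of $S_k$.
Choose $i$ so that the annulus between $c_i$ and $c_{i+1}$ lies in the lower ball.

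Cap off this annulus with two disks in the upper ball which miss $K$.
We obtain a mod $2$ cycle in $S^3\setminus K$ which meets $S_k$ exactly in $c_i\cup c_{i+1}$.
A path in $S_k$ with endpoints on $K$ closes up along $K$ to a loop in $S^3$.
Therefore every such path crosses $c_i\cup c_{i+1}$ an even number of times.

In case (i), however, the lift of $a^{-1}a'$ through $s_i$ crosses $c_i\cup c_{i+1}$ exactly once.
In case (ii), $R$ cannot lift to the sphere $S_k$.
So there is a loop $b$ in $R$, meeting $c$ only at $z_0$, with $h(b)<0$.
Consider the lift of $a^{-1}ba$ in which the lift of $b$ starts at $s_i$.
It crosses $c_i$ and $c_{i+h(b)}$ once each, and misses $c_{i+1}$.
Both cases are thus contradictory.

\smallskip
\noindent
{\it Case 2: $h(c)\neq0$.}
Orient $c$ so that $d=h(c)$ is positive.
For an index $r$, consider the following closed curve in $c\times[0,1]$.
It starts on $\ell$ just below $s_r$, runs just below the lift of $c$ to a point just below $s_{r+d}$, and returns down $\ell$.
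It bounds a subdisk $D(r)$ of $\widehat D$, and it meets $S_k$ exactly in $s_r,\ldots,s_{r+d-1}$.

Hence $S_k\cap D(r)$ contains an arc $\alpha_1$ joining two points $s_i$ and $s_j$, where $r\leq i<j<r+d$.
Prolong $\alpha_1$ by the lift of $c$ from $s_j$ to $s_{j+d}$, and by two successive lifts of $c$ from $s_i$ to $s_{i+2d}$.
Since $j+d<i+2d<j+2d$, the result is an arc $\alpha_2$ properly embedded in $D(j+d)$, with endpoints $s_{j+d}$ and $s_{i+2d}$.

Let $D_1\subset D(r)$ be the disk bounded by $\alpha_1$ and the segment $[s_i,s_j]\subset\ell$.
Let $D_2\subset D(j+d)$ be the disk bounded by $\alpha_2$ and the segment $[s_{j+d},s_{i+2d}]$.
Along $\alpha_1$, the disk $D_1$ lies on the side of $S_k$ containing the points of $\ell$ just below $s_j$.
Along $\alpha_2$, the disk $D_2$ lies on the side containing the points just above $s_{j+d}$, which is also the side containing the points just above $s_j$.
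These are opposite sides of $S_k$.

Attach to $D_1$ the rectangle in $a\times[0,1]$ between the lifts of $a$ from $s_i$ and $s_j$.
Attach to $D_2$ the rectangle between the lifts of $a$ from $s_{j+d}$ and $s_{i+2d}$.
The far side of each rectangle is a subarc of $K$.
We obtain two embedded disks which satisfy the hypotheses of Lemma~\ref{arc} for $K$, with collars on opposite sides of $S_k$.
Their boundary arcs $\beta_1',\beta_2'\subset S_k$ consist of $\alpha_1$ and $\alpha_2$, respectively, together with the lifts of $a$ at their ends.
So one of the curves encircling $\beta_1'$ and $\beta_2'$ is upper, and the other is lower.

The four lifts of $a$ are disjoint, and they all leave $\widehat D$ on the same side.
Pushing $\alpha_2$ slightly to the other side of $\widehat D$ therefore makes $\beta_2'$ disjoint from $\beta_1'$.
This contradicts the strong irreducibility of $S_k$.
\end{proof}

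\subsection{A closed surface}

We finish with a form of the argument of Floyd--Oertel \cite{Floyd-Oertel}.

In each cell, all but finitely many of the regions of $X$ are products between parallel normal disks.
The product regions fit together to form an $I$-bundle, which $K$ meets in fibers.
Let $G$ be a regular neighborhood in $X$ of the union of the non-product regions and finitely many product regions.
It is compact, and it is non-empty because it contains $v$.
Its frontier $\mathcal A$ consists of vertical annuli missing $K$.
Put $Y=G\cap\partial X$.
We can choose $G$ with the following properties.
\begin{enumerate}
\item[(a)] Each component of $Y$ meets $K$, and either has positive genus or meets $K$ at least three times.
\item[(b)] Each component of the closure of $X\setminus G$ which is adjacent to $G$ meets $K$.
\end{enumerate}
For (a), enlarge $G$ along each compact leaf which it meets, recalling that no leaf is a sphere.
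In each non-compact leaf, enlarge it along paths to three points of $K$.
Such enlargements create no new components of $Y$.
For (b), add the adjacent components which miss $K$.
They are finite in number, and are compact by $(*)$.

The surface $Y\setminus K$ is incompressible in $G\setminus K$.
Indeed, if a curve in $Y$ bounds a disk in $G\setminus K$, then it bounds a disk in $\partial X\setminus K$ by Lemma~\ref{key}, and that disk lies in $Y$ by (b).

By (b), there is a larger submanifold $G'$ of the same kind such that each annulus of $\mathcal A$ is connected to $K$ within the closure of $G'\setminus G$.
The closure of $S^3\setminus G'$ is a fibered neighborhood of a branched surface $B'$ which fully carries $\mu'$.
By Lemma~\ref{meets}, the branch equations of $B'$ have a positive solution with $\chi\geq0$.
These conditions have rational coefficients, so there is a positive integral solution with $\chi\geq0$.
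Doubling it, we obtain a closed, possibly disconnected surface $F$ with $\chi(F)\geq0$, which is fully carried by $B'$ and contains the horizontal boundary of its neighborhood.

Cutting $S^3$ along $F$ gives $G\cup_{\mathcal A}H$, where $H$ is an $I$-bundle which $K$ meets in fibers.
By the choice of $G'$, every component of $H$ adjacent to $G$ meets $K$.

We claim that $F\setminus K$ is incompressible in $S^3\setminus K$.
Otherwise, choose a compressing disk $E$ minimizing the number of components of $E\cap\mathcal A$.
No component is inessential in $\mathcal A$, by the usual surgeries.
There are three possibilities.

First, suppose that $E\cap\mathcal A$ contains a circle.
An innermost one in $E$ is the core of an annulus of $\mathcal A$, and it bounds a disk in $H\setminus K$ or in $G\setminus K$.
The former is impossible, since the base of the relevant component of $H$ is punctured by $K$.
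In the latter case, the incompressibility of $Y\setminus K$ shows that a component of $Y$ is a disk missing $K$, contrary to (a).

Secondly, suppose that $E\cap\mathcal A$ is a non-empty union of arcs.
An outermost one in $E$ spans an annulus $A$ of $\mathcal A$ and cuts off a subdisk $E_0$.
This subdisk does not lie in $H$, since a fiber of an $I$-bundle is not homotopic into the horizontal boundary relative to its endpoints.
So $E_0\subset G$.
The frontier in $G$ of a neighborhood of $A\cup E_0$ is a disk whose boundary, together with $\partial A$, bounds a pair of pants in $Y\setminus K$.
By incompressibility, the boundary of this disk also bounds a disk in $Y\setminus K$.
Hence a component of $Y$ is an annulus missing $K$, again contrary to (a).

Thirdly, suppose that $E$ misses $\mathcal A$.
Then it lies in $G\setminus K$ or in $H\setminus K$, and in both of these the horizontal boundary is incompressible.
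This proves the claim.

Each component of $F$ either contains a component of $Y$, or is parallel, through products in which $K$ is vertical, to a component that does.
By (a), every component of $F$ therefore meets $K$, and none is a sphere meeting $K$ only twice.
So every component is an essential meridional surface.
Since $\chi(F)\geq0$, one of them is a sphere or a torus.
Theorem~\ref{hyperbolic} is now proved.

\section{Proof of Theorem~1}\label{proof_main}

To deduce Theorem~\ref{main}, we need to exchange a sphere for a torus.
We do this by tubing along the knot, in the spirit of \cite{CGLS}.

We use the following theorem of Gordon \cite{Gordon}.
Let $m_1,\ldots,m_p$ be disjoint simple closed curves on the boundary of a handlebody.
Suppose that attaching $2$-handles along any subset of them yields a handlebody.
Then there are disjoint properly embedded disks $D_1,\ldots,D_p$ such that $\partial D_i$ crosses $m_i$ once and misses the other curves.

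\begin{Lem}\label{tubing}
A knot with an essential meridional sphere has an essential meridional torus.
\end{Lem}

\begin{proof}
Suppose that $K$ has no essential meridional torus.
Let $P$ be an essential meridional sphere with $|P\cap K|=2p$ as small as possible.
Let $U$ be a ball bounded by $P$, let $t_1,\ldots,t_p$ be the arcs of $K\cap U$, and let $W=U\cap E(K)$.
Since $P$ is essential, the fundamental group of $W$ injects into that of $E(K)$.

Fix $i$, and let $R$ be the exterior of $t_i$ in $U$.
Its boundary is a torus meeting $K$ in $2p-2$ points.
Push this torus slightly into $R$, and compress it inwards in the complement of $K$ for as long as possible.
We obtain submanifolds $R_1,\ldots,R_q$, from which $R$ is recovered by attaching $1$-handles disjoint from $K$.
Each $\partial R_j$ is a sphere or a torus, and meets $K$ at most $2p-2$ times.
The surface $\partial R_j\cap E(K)$ is incompressible on the inside by construction.
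It is also incompressible on the outside within $W$, where the complement of the $R_j$ is a compression body.
So it is incompressible in $E(K)$.

By our two assumptions, no $\partial R_j$ is essential.
Thus $\partial R_j\cap E(K)$ is a sphere or is parallel into $\partial E(K)$.
The region of parallelism cannot be on the side containing $P$, for then the incompressible surface $P\cap E(K)$ would itself be parallel into $\partial E(K)$.
It follows that each $R_j$ is a ball which meets $K$ in at most one arc, and that this arc is unknotted.
Consequently, the exterior in $U$ of any collection of the arcs which includes $t_i$ is a handlebody.

This holds for every $i$, and $U$ itself is a ball.
So Gordon's theorem applies to $W$ and the meridians of $t_1,\ldots,t_p$.
It provides disjoint bridge disks for these arcs.
Then $P\cap E(K)$ is compressible if $p\geq2$, and is parallel into $\partial E(K)$ if $p=1$, a contradiction.
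\end{proof}

Now let $K$ be a knot with no essential meridional torus.
In particular, $E(K)$ contains no closed essential torus.
By Thurston \cite{Thurston}, $K$ is trivial, a torus knot or hyperbolic.
In the first two cases, its destabilized bridge sphere is unique by \cite{Otal1} and \cite{Ozawa}.

Suppose that $K$ is hyperbolic.
By Lemma~\ref{tubing}, it has no essential meridional sphere.
By the theorem of Hayashi--Shimokawa, all its destabilized bridge spheres are therefore strongly irreducible.
By Theorem~\ref{hyperbolic}, they fall into finitely many isotopy classes.
This establishes Theorem~\ref{main}.

\section{Proof of Theorem~2}\label{proof_small}

Finally, we combine Theorem~\ref{main} with stable equivalence.

A small knot has no essential meridional torus, as recalled in Section~\ref{preliminaries}.
So under either hypothesis of Theorem~\ref{small}, the knot $K$ has only finitely many destabilized bridge spheres up to isotopy.
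Any two of them have a common iterated stabilization, and stabilization is unique up to isotopy.
Hence a single bridge sphere $S$ is an iterated stabilization of all of them.
Let $n_0$ be its bridge number.

An $n$-bridge sphere with $n\geq n_0$ is obtained from a destabilized one by repeated stabilization.
By uniqueness of stabilization, the sequence passes through $S$ at bridge number $n_0$.
The sphere is therefore isotopic to the result of stabilizing $S$ exactly $n-n_0$ times, which proves Theorem~\ref{small}.

\end{document}
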